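\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Un}{\mathrm{N}}
\newcommand{\Up}{\mathrm{U}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\un}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[The critical exponent of totally positive matrices]{Toda coordinates and
the critical exponent of totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical exponent of totally positive $n\times n$ matrices is
$n-2$. That is, $A^s$ is totally positive for every totally positive, or merely
oscillatory, matrix $A$ and every real $s>n-2$, and no non-integer $s<n-2$ has
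this property. The proof adapts the coordinates that linearize the Toda flow on
a conjugacy class. They split total positivity into two conditions on triangular
matrices, which we reduce to signs of Vandermonde determinants. The argument
extends from powers to a criterion for other matrix functions.
\end{abstract}

\maketitle

\section{Introduction}

Oscillatory matrices arose in the work of Gantmacher and Krein on small
vibrations of mechanical systems \cite{GK}. A real $n\times n$ matrix, $n\geq2$,
is \emph{totally nonnegative} if all its minors are nonnegative, and
\emph{totally positive} if they are all positive. It is \emph{oscillatory} if it
is totally nonnegative and has a totally positive integer power. Gantmacher and
Krein showed that the power $n-1$ always suffices.

An invertible totally nonnegative matrix has positive eigenvalues, so it has real
powers
\[A^s=\exp(s\log A),\quad s\in\mathbb{R}.\]
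For positive integers $s$ these are totally nonnegative, by the Cauchy--Binet
formula. Between the integers they need not be. The \emph{critical exponent} of a
class of matrices is the least number such that all larger powers preserve the
class. Johnson and Walch \cite{JW} asked for its value for several classes, the
totally positive matrices among them, and gave bounds where they could not
determine it. To our knowledge the value for totally positive matrices of
arbitrary size has remained open.

\medskip

Our main theorem determines it, and shows that the theorem of Gantmacher and
Krein is the integer case of a statement about real exponents.

\begin{theorem}\label{thm:main}
If $A$ is an oscillatory $n\times n$ matrix and $s>n-2$, then $A^s$ is totally
positive. The map $A\mapsto A^s$ preserves the invertible totally nonnegative
$n\times n$ matrices if and only if
\begin{equation}\label{eq:set}
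s\in\{0,1,2,\dots\}\cup[n-2,\infty).
\end{equation}
For any other real $s$ there is a totally positive $A$ such that $A^s$ has a
negative entry. In particular, the critical exponent of totally positive
$n\times n$ matrices is $n-2$.
\end{theorem}

For instance, if $A$ is a totally positive $4\times4$ matrix, then $A^{5/2}$ is
totally positive, whereas $A^{3/2}$ may have negative entries. No symmetry is
assumed, and the threshold does not depend on the spectrum.

\medskip

The proof starts from an idea of Mart\'inez Torres and Tomei \cite{MT}. They
describe a matrix with simple spectrum by two triangular matrices conjugate to
it, coming from two factorizations of its matrix of eigenvectors. In these
variables the Toda flow is linear. One of their conjugations is triangular and
the other is unitary. We replace the unitary one by a second triangular
conjugation, and the resulting variables detect total positivity.

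Throughout the paper we fix
\[\Lambda=\diag(\lambda_1,\dots,\lambda_n),\quad \lambda_1>\dots>\lambda_n>0,\]
and denote by $\cO$ its conjugacy class of real matrices. We write $\un$ and
$\lo$ for the strictly upper and strictly lower triangular matrices. A lower
triangular matrix is \emph{triangular positive} if every minor that does not
vanish on all lower triangular matrices is positive. For upper triangular
matrices the definition is transposed.

\begin{theorem}\label{thm:chart}
There is an open subset $\cU\subset\cO$, containing all oscillatory matrices of
$\cO$, with real analytic coordinates
\[\varphi:\cU\to(\Lambda+\un)\times(\Lambda+\lo),\quad A\mapsto(Y,Z),\]
that have the following properties.
\begin{enumerate}[(i)]
\item The totally nonnegative matrices of $\cU$ correspond bijectively to all
pairs of totally nonnegative matrices. The totally positive ones correspond to
the pairs of triangular positive matrices.
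\item If $f$ is positive and strictly increasing on the spectrum, then $f(A)$
lies in the domain of the coordinates attached to $f(\Lambda)$, and its
coordinates are $(f(Y),f(Z))$.
\end{enumerate}
\end{theorem}

Since (ii) is not special to powers, we may ask which other functions preserve
total positivity. For functions $\phi_1,\dots,\phi_m$ on the spectrum, $m\leq n$,
let
\[|\phi_1,\dots,\phi_m|=\det\big(\phi_j(\lambda_i)\big)_{1\leq i,j\leq m},\]
and for $1\leq k\leq m\leq n$ define
\begin{equation}\label{eq:W}
W_{m,k}(f)=\frac{|1,x,\dots,x^{m-k-1},\,x^{1-k}f,\dots,x^{-1}f,f|}
{|1,x,\dots,x^{m-1}|}.
\end{equation}
Thus $W_{m,1}(f)$ is the divided difference $f[\lambda_1,\dots,\lambda_m]$, and
$W_{m,m}(f)=\prod_{i\leq m}\lambda_i^{1-m}f(\lambda_i)$.

\begin{theorem}\label{thm:functions}
Let $f$ be positive and strictly increasing on the spectrum of $\Lambda$.
\begin{enumerate}[(i)]
\item If $W_{m,k}(f)>0$ for all $1\leq k<m\leq n$, then $f(A)$ is totally
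positive for every oscillatory $A\in\cO$.
\item If $f(A)$ is totally positive for every oscillatory $A\in\cO$, then
$W_{m,1}(f)>0$ and $W_{m,m-1}(f)>0$ for all $2\leq m\leq n$.
\end{enumerate}
\end{theorem}

For $n\leq3$ the two sets of conditions coincide. For larger $n$ we do not claim
that the conditions in (i) are necessary, although for powers they give the exact
threshold.

\medskip

Two special cases of Theorem \ref{thm:main} concern the interpolation of Markov
chains and the powers of generating functions.

\begin{corollary}\label{cor:cases}
Let $s\geq n-2$.
\begin{enumerate}[(i)]
\item If an invertible $n\times n$ matrix $A$ is stochastic and totally
nonnegative, then so is $A^s$.
\item If the $n\times n$ lower triangular Toeplitz matrix of a real power series
$a(z)=1+a_1z+\cdots$ is totally nonnegative, then so is that of $a(z)^s$.
\end{enumerate}
\end{corollary}

\medskip

The set \eqref{eq:set} is familiar from the theorem of FitzGerald and Horn on
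entrywise powers of doubly nonnegative matrices, that is, positive semidefinite
matrices with nonnegative entries \cite{FH}. For ordinary powers of those
matrices, Johnson, Lins and Walch \cite{JLW} proved that the critical exponent is
at least $n-2$ and conjectured equality, which was proved by Guillot, Khare and
Rajaratnam \cite{GKR}. Without symmetry, the critical exponent of diagonalizable
nonnegative matrices with nonnegative spectrum can exceed $n-2$, and Han, Johnson
and Paparella gave a quadratic upper bound \cite{HJP}. These results apply to the
compound matrices of a totally positive matrix, of size $\binom nk$, and give
thresholds that are exponential in $n$, even in the symmetric case. We know of no
earlier polynomial bound. The lower bound in Theorem \ref{thm:main} is the easy
half, and our example is a variant of the tridiagonal one in \cite{JLW}. The
analogue of Theorem \ref{thm:functions} for entrywise nonnegativity is studied in
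\cite{BH}.

The coordinates of \cite{MT} descend from those in \cite{LST,LMST}, and our
variable $Z$ is theirs up to conjugation by a positive diagonal matrix. Theorem
\ref{thm:chart} also has antecedents in total positivity. Cryer \cite{C2} showed
that the $\mathrm{LR}$ iteration preserves total nonnegativity and studied its
convergence. Lusztig \cite{Lu} studied the triangularization of totally positive
elements of a reductive group, and He and Lusztig \cite{HL} their conjugacy
classes. The total nonnegativity of Krylov matrices, which we also use, goes back
to Karlin \cite{Ka}. The new step is to use the forward and backward Krylov
matrices together, in Theorem \ref{thm:triangular} below.

\section{The case of triangular matrices}\label{sec:triangular}

In this section we prove the triangular version of Theorem
\ref{thm:functions}(i). We strip a totally nonnegative factor from each side of
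$f(Z)$. What remains has minors that can be computed exactly. The classical facts
(A1)--(A5) that we quote are stated in the Appendix.

\medskip

Let $\Lo$ and $\Un$ be the groups of lower and upper triangular matrices with unit
diagonal, and $\Up$ the group of upper triangular matrices with positive
diagonal. Let $e=e_1$ be the first basis vector and $J=\diag(1,-1,1,\dots)$. For
$1\leq k\leq m\leq n$ we write
\[\mu_{m,k}(M)=\text{the minor of $M$ with rows $m-k+1,\dots,m$ and columns
$1,\dots,k$}.\]

\subsection{Krylov matrices and their factorizations}

Each $Z\in\Lambda+\lo$ can be written in a unique way as
\[Z=P\Lambda P^{-1},\quad P\in\Lo.\]
The columns of $P$ are eigenvectors, found by forward substitution, so $P$ is a
polynomial function of $Z$. Put $w=P^{-1}e$. Then
$\phi(Z)e=P\phi(\Lambda)w$ for any function $\phi$ on the spectrum. Since
$P\in\Lo$, the first $m$ rows of $m$ such vectors have determinant
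\begin{equation}\label{eq:vandermonde}
\det{}_m\big[\phi_1(Z)e,\dots,\phi_m(Z)e\big]
=w_1\cdots w_m\,|\phi_1,\dots,\phi_m|.
\end{equation}
In particular, $e$ is a cyclic vector for $Z$ if and only if no entry of $w$
vanishes.

\begin{lemma}\label{lem:eigenvectors}
If $Z\in\Lambda+\lo$ is totally nonnegative, then so is $P$. If moreover $Z^p$ is
triangular positive for some integer $p\geq1$, then $e$ is cyclic for $Z$.
\end{lemma}

\begin{proof}
Conjugation by $\Lambda^r$ multiplies the entry $(i,j)$ of a matrix by
$(\lambda_i/\lambda_j)^r$, which tends to zero for $i>j$ as $r\to\infty$. Hence,
along the positive integers,
\[Z^r\Lambda^{-r}=P\,(\Lambda^rP^{-1}\Lambda^{-r})\longrightarrow P,\]
and $P$ is totally nonnegative. If $Z^p$ is triangular positive, then so is
$P=Z^p(P\Lambda^{-p})$, by Lemma \ref{lem:criteria}(i). Now $w_1=1$, and Cramer's
rule gives $w_i=(-1)^{i-1}\mu_{i,i-1}(P)\neq0$ for $i\geq2$.
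\end{proof}

Consider the forward and backward Krylov matrices
\[K_+=\big[e,Ze,\dots,Z^{n-1}e\big],\qquad
K_-=\big[e,Z^{-1}e,\dots,Z^{1-n}e\big].\]

\begin{lemma}\label{lem:krylov}
Let $Z\in\Lambda+\lo$ be totally nonnegative, with $e$ cyclic. There are
factorizations $K_\pm=L_\pm R_\pm$, with $L_\pm\in\Lo$ and $R_\pm$ upper
triangular, such that
\begin{enumerate}[(i)]
\item $L_+$ and $L_-^{-1}$ are totally nonnegative, and $L_\pm e=e$;
\item $R_+$ and $JR_-$ have positive diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $K_\pm$ are invertible by \eqref{eq:vandermonde}. By Lemma
\ref{lem:criteria}(iii), $K_+$ is totally nonnegative, and (A2) provides $L_+$
and $R_+$.

The matrix $JZ^{-1}J$ is totally nonnegative by (A1). Since $Je=e$, its forward
Krylov matrix is $JK_-$. Therefore $JK_-=L'R'$, with $L'\in\Lo$ totally
nonnegative and $R'\in\Up$. Take $L_-=JL'J$ and $R_-=JR'$. Then
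$L_-^{-1}=J(L')^{-1}J$ is totally nonnegative, again by (A1). Finally,
$L_\pm e=e$ because the first column of $K_\pm$ is $e$.
\end{proof}

\subsection{Positivity of matrix functions}

\begin{theorem}\label{thm:triangular}
Let $Z\in\Lambda+\lo$ be totally nonnegative, with $e$ cyclic. For a real function
$f$ on the spectrum, define the lower triangular matrix $M$ by
\begin{equation}\label{eq:sandwich}
f(Z)=L_+\,M\,L_-^{-1}.
\end{equation}
There are constants $\gamma_{m,k}>0$, depending only on $Z$, such that
\begin{equation}\label{eq:minors}
\mu_{m,k}(M)=\gamma_{m,k}\,W_{m,k}(f),\quad 1\leq k\leq m\leq n.
\end{equation}
If all the $W_{m,k}(f)$ are positive, then $f(Z)$ is triangular positive.
\end{theorem}

\begin{proof}
Let $\rho^\pm_j$ be the product of the first $j$ diagonal entries of $R_\pm$, with
$\rho_0^\pm=1$. By Lemma \ref{lem:krylov}, $\rho_j^+>0$ and $\rho_j^-$ has sign
$(-1)^{j(j-1)/2}$.

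Left multiplication by an element of $\Lo$ does not change $\det_m$. Since
$L_+M=f(Z)L_-$, we get
\begin{align*}
\mu_{m,k}(M)&=\det{}_m\big[e_1,\dots,e_{m-k},Me_1,\dots,Me_k\big]\\
&=\det{}_m\big[L_+e_1,\dots,L_+e_{m-k},f(Z)L_-e_1,\dots,f(Z)L_-e_k\big].
\end{align*}
The first $j$ columns of $K_\pm$ are obtained from the first $j$ columns of
$L_\pm$ by a triangular change of basis with determinant $\rho_j^\pm$. We apply
this to each of the two groups of columns and use \eqref{eq:vandermonde}:
\begin{align*}
\rho^+_{m-k}\,\rho^-_k\,\mu_{m,k}(M)
&=\det{}_m\big[e,\dots,Z^{m-k-1}e,\,f(Z)e,\dots,f(Z)Z^{1-k}e\big]\\
&=w_1\cdots w_m\,|1,\dots,x^{m-k-1},\,f,x^{-1}f,\dots,x^{1-k}f|.
\end{align*}
Reversing the last $k$ functions multiplies the determinant by
$(-1)^{k(k-1)/2}$, which is the sign of $\rho^-_k$. Also, by
\eqref{eq:vandermonde} applied to $K_+$,
\[w_1\cdots w_m\,|1,x,\dots,x^{m-1}|=\rho_m^+.\]
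This proves \eqref{eq:minors}, with
$\gamma_{m,k}=\rho_m^+/(\rho^+_{m-k}|\rho_k^-|)$.

If all the $W_{m,k}(f)$ are positive, then $M$ is triangular positive by (A3).
The outer factors in \eqref{eq:sandwich} are totally nonnegative and belong to
$\Lo$, so $f(Z)$ is triangular positive by Lemma \ref{lem:criteria}(i).
\end{proof}

The number $n-2$ enters through the next lemma.

\begin{lemma}\label{lem:powers}
If $s>n-2$, then $W_{m,k}(x^s)>0$ for all $1\leq k\leq m\leq n$.
\end{lemma}

\begin{proof}
By Rolle's theorem and induction, a nontrivial linear combination of $m$ distinct
real powers of $x$ has at most $m-1$ positive zeros. Hence
$|x^{a_1},\dots,x^{a_m}|$ does not vanish on the connected set
$a_1<\dots<a_m$, and it has constant sign there. The exponents in the denominator
of \eqref{eq:W} are increasing. Those in the numerator are
\[0,\ 1,\ \dots,\ m-k-1,\quad s+1-k,\ \dots,\ s-1,\ s.\]
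They are increasing if $k=m$, and also if $s+1-k>m-k-1$, that is, if $s>m-2$.
\end{proof}

\begin{example}
For $n=3$, let
\[Z=\begin{pmatrix}\lambda_1&0&0\\a&\lambda_2&0\\c&b&\lambda_3\end{pmatrix},
\quad a,b>0,\quad c\geq0,\quad d=ab-c\lambda_2\geq0.\]
With $E_{32}$ the elementary matrix, the outer factors in \eqref{eq:sandwich} are
\[L_+=\mathrm{I}+\frac ca\,E_{32},\qquad
L_-^{-1}=\mathrm{I}+\frac d{a\lambda_3}\,E_{32}.\]
For $f=x^s$ and $h=d+c\lambda_3>0$, the entries of $M$ below the diagonal are
multiples of divided differences,
\[M_{21}=a\,x^s[\lambda_1,\lambda_2],\quad
M_{31}=h\,x^s[\lambda_1,\lambda_2,\lambda_3],\quad
M_{32}=\frac{\lambda_2h}{a}\,x^{s-1}[\lambda_2,\lambda_3].\]
The last two vanish at $s=1$ and are positive for $s>1$.
\end{example}

\section{Oscillatory matrices and the $\mathrm{LR}$ iteration}\label{sec:chart}

We now prove Theorem \ref{thm:chart}. The construction follows
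\cite[Section 2]{MT}, with a triangular factorization in place of the
$\mathrm{QR}$ factorization. The role of the Toda flow is played by its discrete
triangular counterpart, the $\mathrm{LR}$ iteration.

\subsection{Factorizations and $(Y,Z)$ variables}

Let $\cU$ be the set of matrices $A=S\Lambda S^{-1}$ such that
\begin{equation}\label{eq:domain}
\mu_{k,k}(S)\,\mu_{k,k}(S^{-1})>0,\quad 1\leq k\leq n.
\end{equation}
The matrix $S$ is determined by $A$ up to rescaling its columns, which does not
affect \eqref{eq:domain}. Thus $\cU$ is a well defined open subset of $\cO$. For
$A\in\cU$ there is exactly one scaling for which all $\mu_{k,k}(S)$ equal $1$.
Gaussian elimination on $S$ and on $S^{-1}$ then gives unique factorizations
\begin{equation}\label{eq:two}
S=LQ^{-1}=U^{-1}P,\qquad L,P\in\Lo,\quad Q\in\Un,\quad U\in\Up.
\end{equation}
Conversely, any $S$ with two such factorizations satisfies \eqref{eq:domain}. We
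define $\varphi(A)=(Y,Z)$ by
\begin{equation}\label{eq:YZ}
Y=Q^{-1}\Lambda Q=L^{-1}AL,\qquad Z=P\Lambda P^{-1}=UAU^{-1}.
\end{equation}

\begin{lemma}\label{lem:chart}
The map $\varphi$ is a real analytic diffeomorphism onto the open set of pairs
$(Q^{-1}\Lambda Q,P\Lambda P^{-1})$ for which $PQ\in\Up\Lo$. Its inverse is
\begin{equation}\label{eq:inverse}
A=LYL^{-1}=U^{-1}ZU,\quad\text{where } PQ=UL.
\end{equation}
Its domain contains every oscillatory matrix in $\cO$.
\end{lemma}

\begin{proof}
The pair $(Y,Z)$ determines $(Q,P)\in\Un\times\Lo$ polynomially, and the equality
in \eqref{eq:two} is equivalent to $PQ=UL$. The set $\Up\Lo$ is open, and its
elements have unique factors that depend analytically on them. This proves the
first two assertions.

Let $A\in\cO$ have a totally positive power $A^p$. The $k$-th compound matrix of
$A^p$ has positive entries, and its largest eigenvalue is
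$(\lambda_1\cdots\lambda_k)^p$. The corresponding right and left eigenvectors are
the exterior products of the first $k$ columns of $S$ and of the first $k$ rows
of $S^{-1}$. By Perron's theorem, each of them has nonzero entries of a single
sign. Their pairing is $1$, so the two signs agree. Their first entries are the
two factors in \eqref{eq:domain}.
\end{proof}

\begin{example}
Let $n=2$ and $\delta=\lambda_1-\lambda_2$, and let $y$ and $z$ be the
off-diagonal entries of $Y$ and $Z$. The image of $\varphi$ is given by
$r=1+yz/\delta^2>0$, and
\[\varphi^{-1}(Y,Z)=\begin{pmatrix}\lambda_2+\delta/r&y\\
z/r^2&\lambda_1-\delta/r\end{pmatrix}.\]
This matrix is totally positive exactly when $y,z>0$.
\end{example}

\subsection{Linearization and total positivity}

If $A=L_0R_0$ with $L_0\in\Lo$ and $R_0\in\Up$, the $\mathrm{LR}$ step sends $A$
to $A_1=R_0L_0$.

\begin{lemma}\label{lem:linear}
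Let $A\in\cU$ have coordinates $(Y,Z)$.
\begin{enumerate}[(i)]
\item If $A\in\Lo\Up$, then $A_1\in\cU$ and
$\varphi(A_1)=(Y,\Lambda Z\Lambda^{-1})$.
\item The transpose $A^T$ lies in $\cU$. Its first coordinate is $DZ^TD^{-1}$,
where $D$ is the diagonal part of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $S_1=L_0^{-1}S$ diagonalizes $A_1=L_0^{-1}AL_0$. Using
$L_0^{-1}=R_0A^{-1}$ and $A^{-1}S=S\Lambda^{-1}$, we find
\[S_1=(L_0^{-1}L)\,Q^{-1}=(R_0U^{-1}\Lambda^{-1})\,(\Lambda P\Lambda^{-1}).\]
These are factorizations of the form \eqref{eq:two}, with $Q$ unchanged and $P$
replaced by $\Lambda P\Lambda^{-1}$. This gives (i).

The matrix $S'=(S^{-1})^TD^{-1}$ diagonalizes $A^T$, and
\[S'=(U^TD^{-1})\,(DP^TD^{-1})^{-1}=(DL^T)^{-1}\,(DQ^TD^{-1}).\]
These are again of the form \eqref{eq:two}, with $Q$ replaced by $DP^TD^{-1}$.
Substitution in \eqref{eq:YZ} gives (ii).
\end{proof}

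\begin{proof}[Proof of Theorem \ref{thm:chart}]
The coordinates are those of Lemma \ref{lem:chart}. For (ii), observe that
$f(A)=Sf(\Lambda)S^{-1}$, and that the diagonal of $f(\Lambda)$ is positive and
strictly decreasing. Hence $A$ and $f(A)$ have the same factorizations
\eqref{eq:two}, and (ii) follows from \eqref{eq:YZ}. We prove (i) in three steps.

\medskip

First, let $A\in\cU$ be totally nonnegative. By (A2), all its $\mathrm{LR}$
iterates $A_r$ exist and are totally nonnegative. By Lemma \ref{lem:linear}(i),
\[\varphi(A_r)=(Y,\Lambda^rZ\Lambda^{-r})\longrightarrow(Y,\Lambda).\]
Formula \eqref{eq:inverse}, with $P=\mathrm{I}$, shows that $(Y,\Lambda)$ lies in
the image of $\varphi$ and that $\varphi^{-1}(Y,\Lambda)=Y$. Therefore
$A_r\to Y$, and $Y$ is totally nonnegative. The same argument for $A^T$, with
Lemma \ref{lem:linear}(ii), shows that $Z$ is totally nonnegative.

\medskip

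Second, let $(Y,Z)$ be any pair of totally nonnegative matrices in
$(\Lambda+\un)\times(\Lambda+\lo)$. Lemma \ref{lem:eigenvectors}, applied to $Z$
and to $Y^T=Q^T\Lambda(Q^T)^{-1}$, shows that $P$ and $Q$ are totally
nonnegative. By (A2), $PQ=UL$ with totally nonnegative $U\in\Up$ and $L\in\Lo$.
Thus $(Y,Z)=\varphi(A)$, where $A$ is given by \eqref{eq:inverse}.

The products $ZU$ and $LY$ are invertible and totally nonnegative. We factor them
by (A2) as
\[ZU=U_1L_1,\qquad LY=U_2L_2,\]
with totally nonnegative $U_i\in\Up$ and $L_i\in\Lo$. The two expressions for $A$
in \eqref{eq:inverse} become
\[A=(U^{-1}U_1)\,L_1=U_2\,(L_2L^{-1}).\]
Factorizations in $\Up\Lo$ are unique, so $A=U_2L_1$. Hence $A$ is totally
nonnegative.

\medskip

Third, multiplication on either side by an element of $\Up$ multiplies each
corner minor $\mu_{n,k}$ by a positive number. By \eqref{eq:YZ}, $\mu_{n,k}(A)$
has the sign of $\mu_{n,k}(Z)$, and $\mu_{n,k}(A^T)$ has the sign of
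$\mu_{n,k}(Y^T)$. By (A4) and Lemma \ref{lem:criteria}(ii), a totally nonnegative
$A\in\cU$ is therefore totally positive if and only if $Y$ and $Z$ are triangular
positive.
\end{proof}

\begin{remark}
The $\mathrm{LR}$ step is the time one map of the linear flow
$P(s)=\Lambda^sP\Lambda^{-s}$, which is the flow of the Toda hierarchy attached
to the logarithm. Since
\[Z^s\Lambda^{-s}=P\,P(s)^{-1},\]
the positivity of $Z^s$ compares a point of a trajectory with its image after
time $s$. Theorem \ref{thm:triangular} derives this comparison for every
$s>n-2$ from the one at time $1$.
\end{remark}

\section{Real powers and other matrix functions}

This section contains the proofs of Theorems \ref{thm:functions} and
\ref{thm:main} and of Corollary \ref{cor:cases}.

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Let $A\in\cO$ be oscillatory, with coordinates $(Y,Z)$, and let $A^p$ be totally
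positive. By Theorem \ref{thm:chart}, the matrices $Z$ and $Y^T$ in $\Lambda+\lo$
are totally nonnegative, and their $p$-th powers are triangular positive. By
Lemma \ref{lem:eigenvectors}, $e$ is cyclic for both.

Assume the inequalities in (i). We also have $W_{m,m}(f)>0$, because $f$ is
positive. Theorem \ref{thm:triangular} shows that $f(Z)$ and $f(Y)^T=f(Y^T)$ are
triangular positive. Since $(f(Y),f(Z))$ are the coordinates of $f(A)$, Theorem
\ref{thm:chart} for $f(\Lambda)$ shows that $f(A)$ is totally positive.

\medskip

For (ii), let $Z\in\Lambda+\lo$ be any totally nonnegative matrix with $e$
cyclic, and put $A=\varphi^{-1}(Z^T,Z)$. By Theorem \ref{thm:triangular} and
Lemma \ref{lem:powers}, $Z^{n-1}$ is triangular positive. By Theorem
\ref{thm:chart}, $A$ is then oscillatory. The hypothesis says that $f(A)$ is
totally positive, so $f(Z)$ is triangular positive. We make two choices of $Z$,
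using that a bidiagonal matrix with nonnegative entries is totally nonnegative.
\begin{itemize}
\item Let $Z$ be bidiagonal, with subdiagonal entries $1$. Then $K_+\in\Un$, so
$e$ is cyclic and $L_+=\mathrm{I}$. As $L_-e=e$, the matrices $f(Z)$ and $M$ in
\eqref{eq:sandwich} have the same first column. Hence $\mu_{m,1}(M)>0$.
\item Let $JZ^{-1}J$ be bidiagonal, with subdiagonal entries $1$. Then
$JK_-\in\Un$, so $e$ is cyclic and $L_-=\mathrm{I}$. As $L_+e=e$, rows
$2,\dots,m$ of $f(Z)=L_+M$ come from the same rows of $M$ by a unipotent
transformation. Hence $\mu_{m,m-1}(M)=\mu_{m,m-1}(f(Z))>0$.
\end{itemize}
Now (ii) follows from \eqref{eq:minors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An oscillatory matrix has simple positive spectrum by (A5), so it lies in $\cO$
for a suitable $\Lambda$. For $s>n-2\geq0$ the function $x^s$ is positive and
strictly increasing. Lemma \ref{lem:powers} and Theorem \ref{thm:functions}(i)
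give the first assertion.

By (A1), an invertible totally nonnegative matrix is a limit of totally positive
ones, and in particular it has positive spectrum. The map $A\mapsto A^s$ is
continuous on matrices with positive spectrum. Thus it preserves the invertible
totally nonnegative matrices for $s>n-2$. The remaining exponents in
\eqref{eq:set} are nonnegative integers, for which Cauchy--Binet applies.

Suppose that $s$ is not in \eqref{eq:set}. Let $N$ be the lower shift matrix, so
that $B=\mathrm{I}+N$ is totally nonnegative and
\[(B^s)_{j+1,1}=\binom sj,\quad 0\leq j\leq n-1.\]
If $s<0$, this entry is negative for $j=1$. Otherwise $s$ is a non-integer in
$(0,n-2)$. Then $j=\lfloor s\rfloor+2$ is at most $n-1$, and
$s(s-1)\cdots(s-j+1)$ has exactly one negative factor. In both cases $B^s$ has a
negative entry, and so does $A^s$ for every totally positive $A$ close enough to
$B$.
\end{proof}

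\begin{proof}[Proof of Corollary \ref{cor:cases}]
A vector fixed by $A$ is fixed by $A^s$. Applied to $(1,\dots,1)^T$, this and
Theorem \ref{thm:main} give (i). In (ii), the two Toeplitz matrices are $a(N)$ and
$a(N)^s$.
\end{proof}

\begin{remark}
Invertibility is not essential. Let $s>n-2$, and let $A$ be totally nonnegative
and not nilpotent. Define $A^s$ by Hermite interpolation of $x^s$ at the
eigenvalues of $A$, counted with multiplicity. At most $n-1$ of them vanish, and
$x^s$ is of class $C^{n-2}$ on $[0,\infty)$ and smooth on $(0,\infty)$. Hence the
interpolating polynomial varies continuously along totally positive
approximations of $A$, and $A^s$ is totally nonnegative.
\end{remark}

\begin{example}
Let $n=3$, and let $f:(0,\infty)\to(0,\infty)$ be strictly increasing. Put
$g(x)=1/f(1/x)$. Dividing the rows of the numerator of $W_{3,2}(f)$ by
$f(\lambda_i)$, we see that $W_{3,2}(f)$ is a positive multiple of
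$g[\lambda_1^{-1},\lambda_2^{-1},\lambda_3^{-1}]$. By Theorem
\ref{thm:functions}, $f$ takes all oscillatory $3\times3$ matrices to totally
positive ones if and only if both $f$ and $g$ are strictly convex.
\end{example}

\section{Appendix: Criteria for total positivity}

We state the classical results used above and derive three consequences. General
references are \cite{An,Pi}.

\begin{enumerate}[({A}1)]
\item Products, transposes and limits of totally nonnegative matrices are totally
nonnegative. If $A$ is invertible and totally nonnegative, then so is $JA^{-1}J$.
Every totally nonnegative matrix is a limit of totally positive ones \cite{Wh}.
\item An invertible totally nonnegative matrix has a factorization in $\Lo\Up$
whose factors are totally nonnegative \cite{C1,C2}. By reversing the order of rows
and columns, it also has such a factorization in $\Up\Lo$.
\item A lower triangular matrix $M$ is triangular positive if and only if
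$\mu_{m,k}(M)>0$ for all $1\leq k\leq m\leq n$ \cite{C1}, \cite[Chapter 2]{Pi}.
\item An invertible totally nonnegative matrix $A$ is totally positive if and only
if $\mu_{n,k}(A)>0$ and $\mu_{n,k}(A^T)>0$ for all $1\leq k<n$ \cite{FZ}.
\item An oscillatory matrix has distinct positive eigenvalues \cite{GK}.
\end{enumerate}

\begin{lemma}\label{lem:criteria}
Let $X$ be an invertible, totally nonnegative, lower triangular matrix.
\begin{enumerate}[(i)]
\item If $M$ is lower triangular and triangular positive, then so are $XM$ and
$MX$.
\item $X$ is triangular positive if and only if $\mu_{n,k}(X)>0$ for all
$1\leq k<n$.
\item The matrix $[e,Xe,\dots,X^{n-1}e]$ is totally nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand a minor of $XM$ or $MX$ by Cauchy--Binet. All terms are
nonnegative. One of them is the same minor of $M$ times a principal minor of $X$,
and the latter is positive.

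For (ii), only sufficiency needs proof. Since $X^T$ is upper triangular,
\[\mu_{m,k}(XX^T)=\mu_{m,k}(X)\,\mu_{k,k}(X).\]
Taking $m=n$, we see from (A4) that the symmetric matrix $XX^T$ is totally
positive. The same identity then shows that every $\mu_{m,k}(X)$ is positive, and
(A3) applies.

For (iii), the $n\times(n+1)$ matrix $[e,X]$ is totally nonnegative, because each
of its minors is $0$, $1$ or a minor of $X$. If $K_j=[e,Xe,\dots,X^{j-1}e]$, then
\[K_{j+1}=[e,X]\begin{pmatrix}1&0\\0&K_j\end{pmatrix},\]
and the claim follows by induction on $j$.
\end{proof}

\end{document}
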